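# Beltrami fields inherit the rotational and translational symmetry of a nonconstant proportionality factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe proved that a Beltrami field on $\mathbb R^3$ inherits the axial or translational symmetry of its proportionality factor, provided the factor has a regular level torus or cylinder and, in the translational case, the field is bounded. We remove the topological hypothesis, allow any invariant domain, and replace boundedness by subexponential growth along a single line. The only exceptional factors are those whose level surfaces are parallel planes or concentric spheres. These exceptions and the growth condition are both necessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be open and connected, and let $f\in C^2(\Omega)$ be nonconstant. Write $\mathcal B(f)$ for the vector space of $C^1$ solutions of
$$\operatorname{curl}u=fu,\qquad \operatorname{div}u=0\quad\text{in }\Omega. \tag{1}$$
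We use Cartesian coordinates $x=(x_1,x_2,z)$ and cylindrical coordinates $(r,\theta,z)$. The question is whether a continuous symmetry of $f$ must be a symmetry of $u$.

### Known results

The best previous answer that I know of is the following.

**Theorem (Abe [1]).** *Let $f\in C^{2,\mu}(\mathbb R^3)$, $0<\mu<1$.*

1. *If $f=f(x_1,x_2)$ has a regular level set diffeomorphic to a cylinder, then every bounded solution is independent of $z$.*
2. *If $f=f(r,z)$ has a regular level set diffeomorphic to a torus, then every solution is axisymmetric.*

The proof applies a Liouville theorem on a level surface. Abe remarks that the approach extends to other level surfaces, but states no such result. On a piece of a level surface no Liouville theorem is available.

Enciso and Peralta-Salas [4] showed that $\mathcal B(f)=0$ for generic $f$, and also when $f$ has a regular level sphere. Peralta-Salas and Vaquero [7] found obstructions at nondegenerate critical points.

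Clelland and Klotz [3] studied the local analytic problem. They proved that $\dim\mathcal B(f)\le3$ when the level surfaces have no umbilics, and conjectured the bound $2$. They showed that parallel planes and concentric spheres give infinite-dimensional solution spaces. They also classified the solutions that are *assumed* to be translationally or rotationally symmetric.

The recent counterexamples to Grad's conjecture in [5, 6, 9] have nonconstant pressure or constant $f$, so they do not address the present question.

### New results

Call $f$ **exceptional** if, on each component of $\{\nabla f\ne0\}$, its level surfaces are pieces of parallel planes or of concentric spheres. A single non-umbilic point on a regular level surface makes $f$ non-exceptional.

**Theorem 1.** *Let $K=\partial_\theta$ or $K=\partial_z$. Suppose that $\Omega$ and $f$ are invariant under the flow of $K$, and that $f$ is not exceptional.*

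**(a)** *If $K=\partial_\theta$, every $u\in\mathcal B(f)$ is axisymmetric.*

**(b)** *If $K=\partial_z$, then $\dim\mathcal B(f)\le2$. A field $u\in\mathcal B(f)$ is independent of $z$ as soon as, at one point $x_0$ with $\nabla f(x_0)\neq0$,*
$$|u(x_0+se_z)|=O(e^{\varepsilon|s|})\quad\text{as }|s|\to\infty,\quad\text{for every }\varepsilon>0 .$$

No boundary condition is imposed, and $\Omega$ may be an arbitrarily thin neighbourhood of one orbit. On the whole space we obtain the following.

**Theorem 2.** *Let $f\in C^2(\mathbb R^3)$ be nonconstant.*

**(a)** *Let $f=f(r,z)$. All solutions are axisymmetric if and only if $f$ is not a function of $z$ alone. In that case $\dim\mathcal B(f)\le1$.*

**(b)** *Let $f=f(x_1,x_2)$. Every solution with $u=o(|x|)$ is independent of $z$. Unless $f$ is a function of one linear coordinate, the growth condition of Theorem 1(b) suffices.*

Theorem 2 contains Abe's theorem. Section 5 shows that the exceptions, the growth conditions and the bound $2$ are sharp. Section 6 gives a partial result for screw motions.

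The main step is to exclude modes that oscillate or grow linearly along the orbits. Such a mode forces the geometry of the level curves to obey an analytic system of ordinary differential equations. We continue this system, possibly beyond $\Omega$, and prove that it reaches a curve on which the equations can be integrated explicitly. There they are inconsistent.

## 2. The equations in an adapted frame

Solutions of (1) satisfy
$$u\cdot\nabla f=0,\qquad -\Delta u=\nabla f\times u+f^2u .$$
Hence they are $C^2$ by elliptic regularity. We use the classical unique continuation theorem [2]: a $C^2$ vector function on a connected open set that satisfies $|\Delta u|\le C|u|$ locally, and vanishes on a nonempty open subset, vanishes identically.

**Lemma 3.** *If $u\in\mathcal B(f)$ vanishes on a piece of a $C^1$ surface, then $u\equiv0$.*

*Proof.* On the surface $\nabla u=\nu\otimes c$, where $\nu$ is the normal. Equations (1) give $\nu\cdot c=0$ and $\nu\times c=0$, so $\nabla u=0$ there. In a small ball, the field equal to $u$ on one side and to $0$ on the other is therefore a $C^1$ solution. It vanishes by unique continuation. Thus $u$ vanishes on an open set, and hence everywhere. ∎

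From now on $K=\partial_z$ or $\partial_\theta$ preserves $\Omega$ and $f$. The Lie derivative $L$ along $K$ maps $\mathcal B(f)$ to itself (compare [8]). The frame equations and the first compatibility condition below are symmetric versions of those in [3, 4]. We derive them for $f\in C^2$.

On $\Omega_*=\{\nabla f\ne0,\ K\ne0\}$ put
$$\rho=|K|,\qquad E=K/\rho,\qquad N=\nabla f/|\nabla f|,\qquad T=E\times N .$$
The fields $T,N$ are $C^1$ and commute with $K$. They are tangent to the planes $z=\text{const}$ in the translational case, and to the half-planes $\theta=\text{const}$ in the rotational case. We regard invariant functions as functions on one such plane or half-plane $\Pi$.

For a function $g$, write
$$g'=Tg,\qquad \dot g=Ng .$$
Define invariant functions $\kappa,p,a,b,\delta$ by
$$\nabla_TN=\kappa T,\qquad \nabla_NN=-pT,\qquad a=\dot\rho/\rho,\qquad b=\rho'/\rho,\qquad \delta=\kappa-a. \tag{2}$$
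Then $\nabla_TT=-\kappa N$, $\nabla_NT=pN$ and $\nabla_EN=aE$. Hence $[N,T]=pN-\kappa T$, that is,
$$(N+\kappa)g'=(T+p)\dot g\qquad(g\in C^2). \tag{3}$$
Since $\rho$ is affine on $\Pi$,
$$b'=-\kappa a-b^2,\qquad a'=\delta b,\qquad N(\rho b)=\rho pa,\qquad \dot a=-pb-a^2. \tag{4}$$
For translations $\rho=1$ and $a=b=0$. For rotations $\rho^2(a^2+b^2)=1$.

Every solution has the form $u=(\xi T+\phi E)/\rho$. Evaluate $du^\flat(V,W)=fu\cdot(V\times W)$ on the pairs $(T,K)$, $(N,K)$, $(N,T)$, and use $\operatorname{div}T=p+b$. This turns (1) into
$$\phi'=\frac{K\xi}{\rho},\qquad \xi'=-p\xi-\frac{K\phi}{\rho},\qquad \dot\phi=-f\xi,\qquad \dot\xi=f\phi-\delta\xi. \tag{5}$$

**Lemma 4.** *Let $u\in\mathcal B(f)$ be nonzero. Then $u$ does not vanish identically on any $K$-orbit in $\Omega_*$. Moreover, neither $\phi$ nor $\xi$ vanishes on a nonempty open subset of $\Omega_*$.*

*Proof.* The last two equations in (5) form a linear system along the integral curves of $N$. If $u$ vanished on an orbit, it would therefore vanish on a surface, contrary to Lemma 3.

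The set $\{f\ne0\}$ is dense in $\Omega_*$. So if one of $\phi,\xi$ vanishes on an open set, the same two equations show that both do. This again contradicts Lemma 3. ∎

Assume for the rest of this section that $\mathcal B(f)\ne0$. Where $\xi\ne0$, the field $T$ is, up to sign, the normalization of the $C^2$ field $u-(u\cdot E)E$. Therefore
$$\Omega_0=\{x\in\Omega_*:\ f(x)\ne0,\ \text{and } T,N\text{ are }C^2\text{ near }x\}$$
is open, invariant and dense in $\Omega_*$. On $\Omega_0$ we have $\kappa,p\in C^1$, and $\phi,\xi\in C^2$ for every solution.

Applying (3) to the angle of $N$ in $\Pi$ gives $\dot\kappa+p'=-p^2-\kappa^2$. By (4), this is
$$\dot\delta+p'=p(b-p)-\delta^2-2a\delta. \tag{6}$$
Applying (3) to $\xi$ and using (5) gives $(\delta'-\dot p-pa)\xi=2(p\dot\xi-\delta\xi')$. Thus every solution satisfies, on $\Omega_0$,
$$fp\,\phi+\frac{\delta}{\rho}K\phi=k\,\xi,\qquad\text{where } 2k=\delta'-\dot p-pa. \tag{7}$$

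**Lemma 5.** *If $p=\delta=0$ on $\Omega_0$, then $f$ is exceptional.*

*Proof.* By continuity $p=\delta=0$ on $\Omega_*$. Then (2) and (4) give
$$\nabla N=a(\mathrm{Id}-N\otimes N),\qquad \nabla a=-a^2N .$$
On each component of $\Omega_*$, either $a\equiv0$ and $N$ is constant, or $a$ never vanishes and $x-N/a$ is constant. Removing the axis does not disconnect a connected open subset of $\mathbb R^3$, so the conclusion holds on each component of $\{\nabla f\neq 0\}$. ∎

## 3. Exclusion of oscillating and linearly growing modes

**Proposition 6.** *Suppose that $u\in\mathcal B(f)$ satisfies $L^2u=-\omega^2u$ for some $\omega\ge0$, and that $Lu\not\equiv0$. Then $f$ is exceptional.*

### Step 1. A Riccati system

Let $\mathbb A=\mathbb R[\lambda]/(\lambda^2+\omega^2)$, with conjugation $\bar\lambda=-\lambda$. This is $\mathbb C$ if $\omega>0$, and the algebra of dual numbers if $\omega=0$.

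The $\mathbb A$-valued solution $U=Lu+\lambda u$ satisfies $LU=\lambda U$. In this section $\phi,\xi$ denote its components, so that $K\phi=\lambda\phi$ and $K\xi=\lambda\xi$.

The real function $I=\phi\bar\phi$ is invariant. By Lemma 4 applied to $Lu$, it is positive on a dense open subset of $\Omega_0$. There $\phi$ is invertible, and
$$\zeta=\xi/\phi=X+\lambda Y$$
defines real invariant $C^2$ functions $X,Y$. By (5),
$$\zeta'=-p\zeta-\lambda(1+\zeta^2)/\rho,\qquad \dot\zeta=-\delta\zeta+f(1+\zeta^2).$$
In components, together with the equations for $I$, we have
$$\begin{aligned}
X'&=-pX+2\omega^2XY/\rho, & \dot X&=-\delta X+f(1+X^2-\omega^2Y^2),\\
Y'&=-pY-(1+X^2-\omega^2Y^2)/\rho,\quad & \dot Y&=(2fX-\delta)Y,\\
I'&=-2\omega^2YI/\rho, & \dot I&=-2fXI .
\end{aligned}\tag{8}$$
Equation (7) becomes
$$fp=kX,\qquad \delta=k\rho Y. \tag{9}$$

If $X=0$ on an open set, then (8) gives $\omega^2Y^2=1$ there, and then $p=\delta=0$. Where $X\ne0$, (9) gives
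$$\delta=Mp,\qquad M:=f\rho Y/X .$$
By density and Lemma 5, it suffices to prove that $p=0$ wherever $X\ne0$.

**Suppose, to the contrary, that $X\neq0$ and $p\ne0$ near some point of $\Pi$.**

### Step 2. A closed system along the level curves

Introduce the $C^1$ functions
$$F=\frac{\dot f}{f},\qquad H=\frac{2\omega^2Y}{\rho},\qquad A=\frac{f(1+X^2+\omega^2Y^2)}{X},$$
$$B=F+a+A-\frac{2f}{X},\qquad Q=\frac{4f/X-2a-F-2bM}{1+M^2}.$$
From (8), and from (3) applied to $f$,
$$\begin{gathered}
X'=(H-p)X,\qquad M'=bM-A,\qquad F'=-pF,\\
\dot X=(2f/X+2fX-A-\delta)X,\qquad \dot M=BM .
\end{gathered}\tag{10}$$
Substitute $\delta=Mp$ and $k=fp/X$ into the definition of $k$ and into (6):
$$\begin{aligned}
Mp'-\dot p&=p\,(a+2f/X+A-bM),\\
p'+M\dot p&=p\,\big(b-(1+M^2)p-M(2a+B)\big).
\end{aligned}\tag{11}$$
This linear system has determinant $1+M^2$, and its solution is
$$p'=p(b-p+MQ),\qquad \dot p=-p(\delta+Q+2a+B). \tag{12}$$

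Let $\ell=\log|fp/(X\rho I)|$. By (8), (10) and (12),
$$\ell'=MQ,\qquad \dot\ell=-Q-4a .$$
The right sides are $C^1$, so $\ell\in C^2$. Then (3) yields
$$(T+p)(Q+4a)+M\big(\dot Q+(\kappa+B)Q\big)=0 .$$
To expand the first term, write $Q+4a=4f/X+2a-F-2bM-M^2Q$, and use
$$\begin{aligned}
(T+p)(f/X)&=2pf/X-2\omega^2M/\rho^2, & (T+p)F&=0,\\
(T+p)(bM)&=M(pb-\kappa a)-bA,\qquad & (T+p)a&=pa+Mpb .
\end{aligned}$$
The result is
$$2C+MR=0, \tag{13}$$
where
$$\begin{aligned}
C&=4pf/X+pa+bA,\\
R&=2\kappa a-8\omega^2/\rho^2+\dot Q+(\kappa+B-2M')Q-M(Q'+pQ).
\end{aligned}$$
Here $C$ is $C^1$ and $R$ is continuous.

Now set $\mathbf y=(f,\rho,a,b,X,M,F,p)$. Using $Y=MX/(f\rho)$, $\delta=Mp$ and $\kappa=a+Mp$, regard $H,A,B,Q$ as analytic functions of $\mathbf y$ on
$$\mathcal O=\{f\ne0,\ \rho>0,\ X\ne0\}\subset\mathbb R^8 .$$
Along the integral curves of $T$, with arclength $l$, the vector $\mathbf y$ solves the autonomous analytic system
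$$\begin{gathered}
f'=0,\qquad \rho'=b\rho,\qquad a'=Mpb,\qquad b'=-\kappa a-b^2,\\
X'=(H-p)X,\quad M'=bM-A,\quad F'=-pF,\quad p'=p(b-p+MQ).
\end{gathered}\tag{14}$$
This system conserves $\rho^2(a^2+b^2)$ and preserves the condition $p\ne0$.

### Step 3. Continuation to the set $M=0$

**Claim.** *Along every maximal solution of (14) in $\mathcal O$ with $\rho^2(a^2+b^2)\le1$, the function $M$ has a zero.*

Put $m=M/(f\rho)=Y/X$. Then
$$m'=-\frac{1+X^2+\omega^2Y^2}{\rho X},$$
so $m$ is strictly monotone. Suppose that it has no zero. Let $J$ be the half of the maximal interval, starting at $l=0$, along which $|m|$ decreases. Then
$$\int_J\big(|X|+|X|^{-1}\big)\frac{dl}{\rho}\le|m(0)| .$$
We deduce the following on $J$, in order.

1. The function $1/\rho$ is integrable. Since $|a|,|b|\le1/\rho$, so are $a$ and $b$. Hence $\log\rho$ is bounded.
2. Therefore $J$ has finite length, the functions $a,b,M$ are bounded, and $X$, $1/X$ and $H=2\omega^2mX/\rho$ are integrable.
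3. Since $(F/X)'=-H\,F/X$, the ratio $F/X$ is bounded. Thus $F$ is integrable.
4. Since $|MQ|\le2|f/X|+|a|+|F|/2+2|b|$, the product $MQ$ is integrable.
5. Since $(p/X)'=(b+MQ-H)\,p/X$, the ratio $p/X$ is bounded. Thus $p$ is integrable.
6. Since $X'/X=H-p$, the function $\log|X|$ is bounded. Hence $F$ and $p$ are bounded.

The solution therefore stays in a compact subset of $\mathcal O$ on the finite interval $J$. This contradicts maximality and proves the claim.

We next continue the equations in the $N$-direction as well. Take a short integral curve of $N$ through our point, with arclength $t$. Let $\mathbf y(l,t)$ solve (14) with the initial values given on that curve. By the claim, $\mathbf y$ is defined on an open rectangle containing $(0,0)$ and a point $(l_*,0)$ where $M=0$.

The flow of (14) is analytic and the initial data are $C^1$ in $t$. So $\mathbf y$ is $C^1$, and both $\mathbf y$ and $\partial_t\mathbf y$ are analytic in $l$.

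On this rectangle define $T=\partial_l$ and $N=n_1\partial_t+n_2\partial_l$, where
$$\partial_ln_1=-pn_1,\qquad \partial_ln_2=\kappa-pn_2,\qquad (n_1,n_2)|_{l=0}=(1,0).$$
The functions $n_1,n_2$ are continuous and analytic in $l$, and $n_1>0$. Their equations say precisely that $[N,T]=pN-\kappa T$. Near $l=0$, where $(l,t)$ are coordinates on $\Pi$, the objects $\mathbf y,T,N$ therefore agree with the original ones.

Each of the identities (4), (10)–(13), $\dot f=Ff$ and $\dot\rho=a\rho$ is an analytic relation among $\mathbf y$, $T\mathbf y$ and $N\mathbf y$. For fixed $t$ it holds for small $|l|$. By analyticity in $l$, it holds on the whole rectangle.

### Step 4. The translational case

At $(l_*,0)$ we have $M'=-A\ne0$. So near this point $\gamma=\{M=0\}$ is a $C^1$ curve transverse to $T$. Since $\dot M=BM$, the field $N$ is tangent to $\gamma$.

By (13), $C=0$ on $\gamma$. Divide (13) by $M$ and approach $\gamma$ along $T$. We obtain
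$$C=0,\qquad 2C'/A=R\qquad\text{on }\gamma. \tag{15}$$

For translations $a=b=0$, so $C=4pf/X\neq0$. This is the required contradiction.

### Step 5. The rotational case

On $\gamma$ we have $M=Y=\delta=0$, $\kappa=a$ and $A=f(X+X^{-1})$. Also
$$p'=p(b-p),\quad X'=-pX,\quad a'=0,\quad b'=-a^2-b^2,\quad A'=pf(X^{-1}-X).$$
Consequently, on $\gamma$,
$$\begin{aligned}
C'&=pbf(5X^{-1}-X)+pa(b-p)-(a^2+b^2)A,\\
R&=2a^2-8\omega^2/\rho^2+\dot Q+\big(2a+F+f(3X+X^{-1})\big)Q .
\end{aligned}\tag{16}$$

Since $\dot X=f(1+X^2)\ne0$, we may use $X$ as a parameter on $\gamma$. Put
$$P=\rho p,\quad \beta=\rho b,\quad \alpha=a/f,\quad G=f^2\rho^2,\quad \Phi=F/f,\quad q=Q/f .$$
We show that these are all explicit rational functions of $X$.

The first equation in (11) gives $X(1+X^2)P_X=-(3+X^2)P$. Thus
$$P=c\,\frac{1+X^2}{X^3}\qquad\text{with a constant }c\ne0 .$$
The equations $N(\rho b)=\rho pa$ and $C=0$ read
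$$(1+X^2)\beta_X=P\alpha,\qquad 4P+XP\alpha+(1+X^2)\beta=0 .$$
Hence $(X\beta)_X=-4cX^{-3}$. For some constant $c_1$ it follows that
$$\beta=\frac{2c}{X^3}+\frac{c_1}{X},\qquad \alpha=-\frac6X-\frac{c_1}{c}X .$$
Restrict to an arc on which $\alpha\ne0$. The identities $\rho^2(a^2+b^2)=1$ and $\dot G=2(F+a)G$, and the definition of $Q$, give
$$G=\frac{1-\beta^2}{\alpha^2},\qquad \Phi=\frac{(1+X^2)G_X}{2G}-\alpha,\qquad q=\frac4X-2\alpha-\Phi .$$

Finally, $\dot Q=f^2\big((1+X^2)q_X+\Phi q\big)$. Multiply the second equation in (15) by $\rho^2$ and use (16):
$$\begin{aligned}
&\frac{2}{1+X^2}\Big[(5-X^2)P\beta+X\alpha P(\beta-P)\Big]-2\\
&\qquad=-8\omega^2+G\Big[2\alpha^2+(1+X^2)q_X+\big(2\alpha+2\Phi+3X+X^{-1}\big)q\Big].
\end{aligned}\tag{17}$$
Both sides are rational in $X$ and agree on an interval. They are therefore the same rational function.

Compare their poles at $X=0$. The leading terms are
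$$P\sim\frac{c}{X^3},\quad \beta\sim\frac{2c}{X^3},\quad \alpha\sim-\frac6X,\quad G\sim-\frac{c^2}{9X^4},\quad \Phi\sim\frac4X,\quad q\sim\frac{12}X .$$
The coefficient of $X^{-6}$ on the left of (17) is $2(10-6)c^2=8c^2$. On the right it is
$$-\frac{c^2}{9}\big[72-12+12(-12+8+1)\big]=-\frac83c^2 .$$
Thus $c=0$, a contradiction. Proposition 6 is proved. ∎

## 4. Proofs of the theorems

We may assume throughout that $\mathcal B(f)\neq0$.

### Proof of Theorem 1(a)

Let $g_s$ be the rotation by the angle $s$, and put
$$u_n=\frac1{2\pi}\int_0^{2\pi}e^{-ins}\,g_s^*u\,ds .$$
Then $Lu_n=inu_n$. The real and imaginary parts of $u_n$ belong to $\mathcal B(f)$ and are annihilated by $L^2+n^2$. Proposition 6 gives $Lu_n=0$, so $u_n=0$ for $n\ne0$. Hence $u$ is axisymmetric. ∎

### Proof of Theorem 1(b)

We first bound the dimension. By Lemma 5 there are two cases.

*Case 1: $\delta\ne0$ at some point of $\Omega_0$.* Let $\sigma(t)$ be a short integral curve of $N$ from this point, along which $\delta\neq0$. Let $\phi_t(s),\xi_t(s)$ be the components of a solution at $\sigma(t)+se_z$. By (5),
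$$(\phi_t,\xi_t)^{\mathsf T}=S(t)(\phi_0,\xi_0)^{\mathsf T},$$
where the matrix $S(t)$ depends neither on $s$ nor on the solution. Moreover $S_{12}(t)=-f(\sigma(0))t+o(t)$.

By (7), $\partial_s\phi_t$ is a fixed linear combination of $\phi_0$ and $\xi_0$. Use this at $t=0$ and at one $t$ with $S_{12}(t)\ne0$. It follows that $(\phi_0,\xi_0)$ solves a fixed $2\times2$ first-order linear system in $s$. Lemma 4 gives $\dim\mathcal B(f)\le2$.

*Case 2: $\delta\equiv0$ on $\Omega_0$, and $p\ne0$ somewhere.* Where $p\ne0$, (7) gives $\phi=h\xi$ for every solution, with the invariant function $h=k/(fp)$. By Lemma 4, some solution has $\xi\ne0$ at a point of this set. So $h$ is $C^1$ near that point, and hence near its orbit. The first two equations in (5) then give
$$(1+h^2)K\xi=(h'-ph)\xi$$
on that orbit, for every solution. Lemma 4 gives $\dim\mathcal B(f)\le1$.

Now let $V\subset\mathcal B(f)$ be the subspace of fields satisfying the growth condition at $x_0$. It is finite-dimensional and invariant under vertical translations, so $L$ acts on it.

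A complex eigenvector of $L|_V$ has the form $e^{\mu z}U(x_1,x_2)$. By Lemma 4 it is nonzero on the line through $x_0$, so $\operatorname{Re}\mu=0$. Since $\dim V\le2$, the Cayley–Hamilton theorem gives $L^2=-\omega^2$ on $V$ for some $\omega\geq0$. By Proposition 6, $L=0$ on $V$. ∎

### Proof of Theorem 2

*Exceptional factors on $\mathbb R^3$.* Suppose that $f$ is exceptional. Then $|\nabla f|$ is locally constant on each regular level surface. By an open-and-closed argument, each such surface extends to a whole plane or a whole sphere of regular points.

On such a sphere, a solution $u$ is tangent, and $u^\flat$ restricts to a closed form because $\operatorname{curl}u\cdot N=0$. This form is also coclosed, because the surface divergence of $u$ is $u\cdot\nabla_NN=0$. A harmonic $1$-form on a sphere is zero, so $u\equiv0$ by Lemma 3. This is the argument of [4].

Thus only planes occur. They cannot cross, since $\nabla f\neq0$ is normal to each. So $f$ is a function of one linear coordinate.

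*Planar factors.* Choose coordinates in which $f=f(z)$. Put $w=x_1+ix_2$, and let $\Psi$ be a primitive of $f$. For every entire function $h$, the field
$$u=\operatorname{Re}\big(e^{i\Psi(z)}h(w)\nabla w\big) \tag{18}$$
solves (1), and $|u|=|h(w)|$. These solutions are known [1, 3].

They are all the solutions. Indeed, near a regular level plane the third component of a solution vanishes. So $u^1-iu^2$ is entire on that plane, and Lemma 3 identifies $u$ with a field (18).

*Symmetry.* If $u=o(|x|)$ in (18), then $h$ is constant, and $u$ is invariant under all translations parallel to the level planes. Together with Theorem 1(b), this proves (b).

An axisymmetric planar factor is a function of $z$ alone. For such a factor, $h=1$ gives a solution that is not axisymmetric. Together with Theorem 1(a), this proves the equivalence in (a).

*The dimension bound in (a).* Suppose that $f$ is not a function of $z$ alone and that $\dim\mathcal B(f)\ge2$. All solutions are axisymmetric. By Lemma 4, the map $u\mapsto(\phi,\xi)(x)$ is therefore an isomorphism onto $\mathbb R^2$ at each $x\in\Omega_*$.

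Equation (7) now gives $p=k=0$, and hence $\delta'=0$, on $\Omega_0$. By (6), $\dot\delta=-\delta^2-2a\delta$, so $\delta\in C^2(\Omega_0)$. Applying (3) to $\delta$ gives $\delta^2b=0$. By continuity, $p=\delta b=0$ on $\Omega_*$.

It follows that $a$ and $|\nabla f|$ are constant on each integral curve of $T$. In particular, such a curve can end only at the axis. On the open set $\{\delta\ne0\}$ we have $b=0$, so $T$ is vertical, $\kappa=0$ and $\delta=-a$. Thus on each integral curve the continuous function $\delta$ takes values in $\{0,-a\}$, and is constant.

Each maximal curve is therefore a vertical line, a horizontal half-line, or a semicircle centred on the axis. Semicircles are excluded by the sphere argument above. The other two types cannot both occur, since they would cross. Hence $f=f(r)$.

By (5) and Lemma 3, all solutions are then independent of $z$. For two independent solutions $u,v$, the field $u\times v$ is divergence-free and independent of $z$. On a regular level cylinder it is a nonzero constant multiple of $e_r$. This contradicts the divergence theorem. ∎

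## 5. Sharpness

**Parallel planes.** In (18), the choice $h(w)=w$ gives a solution of linear growth that is not invariant under any translation parallel to the level planes. So planes must be excluded in Theorem 1(b), and $o(|x|)$ cannot be replaced by $O(|x|)$ in Theorem 2(b). The choice $h=1$ shows that planes must also be excluded in Theorem 1(a).

**Concentric spheres.** Let $f=f(|x|)$ on the complement of the $z$-axis, and put $w=(x_1+ix_2)/(|x|+z)$. Then
$$\Delta w=0,\qquad \nabla w\cdot\nabla w=0,\qquad \nabla|x|\times\nabla w=-i\nabla w .$$
Hence (18), with $\Psi(|x|)$ in place of $\Psi(z)$, again solves (1); compare [3]. For $h=1$ this solution is not axisymmetric.

**Exponential growth.** Fix any real $\mu\ne0$. On a small disc $D$ about $0$ in the plane of $w=x_1+ix_2$, let $\eta=s+i\vartheta$ be the holomorphic solution of
$$\frac{d\eta}{dw}=\eta e^{-\eta},\qquad\eta(0)=1,$$
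with $s>0$ on $D$. Let $(g(s),h(s))$ be any real solution of
$$g_s=\frac{\mu e^s}{s}\,h,\qquad h_s=-h-\frac{\mu e^s}{s}\,g .$$
On $D\times\mathbb R$ define
$$f=-\mu\vartheta/s,\qquad u=e^{\mu z}\big(h(s)\cos\vartheta,\ h(s)\sin\vartheta,\ g(s)\big).$$
With $W=he^{i\vartheta}$, system (1) is equivalent to $2\partial_{\bar w}g=(\mu+if)W$ and $2\partial_wW=(-\mu+if)g$. Both equations hold, because
$$2\partial_{\bar w}g=\bar\eta e^{-\bar\eta}g_s=\frac{\mu\bar\eta}{s}W,\qquad 2\partial_wW=\eta e^{-s}(h_s+h)=-\frac{\mu\eta}{s}g .$$

The factor $f$ is analytic and independent of $z$. Its level curves have the nonconstant tangent direction $e^{i\vartheta}$, so it is not exceptional. Yet it has a two-dimensional space of solutions proportional to $e^{\mu z}$.

Thus the bound $2$ in Theorem 1(b) is attained, and no fixed exponential rate can replace its growth condition.

## 6. Screw motions

For screw motions we can prove the analogue of Abe's theorem, by adapting his argument on a level surface.

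**Theorem 7.** *Let $\Omega$ and $f$ be invariant under $K=\partial_z+\tau\partial_\theta$, where $\tau\in\mathbb R$. Suppose that $f$ has a regular level component $\Sigma$ whose horizontal sections $\Sigma_s=\Sigma\cap\{z=s\}$ are closed curves. If $u\in\mathcal B(f)$ satisfies $|u|=O(e^{\varepsilon|z|})$ on $\Sigma$ for every $\varepsilon>0$, then $u$ is $K$-invariant.*

*Proof.* Put $\chi=|\nabla f|^{-1}$. The field $\nabla_NN$ is the tangential part of $-\nabla\log\chi$. Hence every solution $u$ satisfies $\operatorname{div}_\Sigma(\chi u)=0$.

Let $v=Lu$ and $\phi=K\cdot u$. Since $u^\flat$ is closed on $\Sigma$, Cartan's formula gives $v=\nabla_\Sigma\phi$ there. The flux of $\chi u$ across $\Sigma_s$ is independent of $s$. Differentiating in $s$ shows that the flux of $\chi v$ is zero.

Set
$$\mathcal E(s)=\int_{\Sigma\cap\{|z|<s\}}\chi|v|^2 .$$
Green's formula expresses $\mathcal E(s)$ as the boundary integral of $\chi\phi\,v\cdot\nu$. Because the flux vanishes, we may subtract from $\phi$ its mean on each boundary curve. Poincaré's inequality on those curves then gives
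$$\mathcal E\le C\,\frac{d\mathcal E}{ds}.$$
The constant is independent of $s$, by invariance. So $\mathcal E$ is either identically zero or grows at least exponentially.

On the other hand, Caccioppoli's inequality for $\operatorname{div}_\Sigma(\chi\nabla_\Sigma\phi)=0$ gives
$$\mathcal E(s)\le C\int_{\Sigma\cap\{|z|<s+1\}}\phi^2,$$
which is subexponential. Thus $v=0$ on $\Sigma$, and $v\equiv0$ by Lemma 3. ∎

I do not know whether the hypothesis of a closed section can be removed when $\tau\ne0$.
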